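\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\newcommand{\Pf}{\noindent{\em Proof.} }
\newcommand{\EPf}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\sP}{\mathfrak{sp}}
\newcommand{\gL}{\mathfrak{gl}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm O}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dv}{\mathop{\mathrm{div}}\nolimits}
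\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nin}{\noindent}

\title{Homogeneous Conformally Flat Spaces of Arbitrary Signature\\
Ricci Spectrum and the Compact Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\nin{\bf Abstract.}
We extend Takagi's theorem on homogeneous conformally flat manifolds to indefinite metrics, with no assumption on the Jordan form of the Ricci operator. In every dimension $n\geq3$ and every signature, the Schouten operator is nilpotent or its eigenvalues form a {\em regular polygon} centered at $0$, with alternating multiplicities. A compact locally homogeneous conformally flat manifold with non-nilpotent Ricci operator is locally an orbit in the light cone of a symmetric pair of rank two. Without compactness this fails even for the multiplicities, as we show by infinite families of examples built from Clifford modules. The main tool is the study of the poles of a rational invariant.

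\medskip
\nin{\bf Subject classification.} 53C30, 53C50, 53C35, 53C18, 14L24

\medskip
\nin{\bf Key words.} conformally flat manifold, homogeneous space, Schouten operator, light cone, polar representation, isoparametric hypersurface, symmetric pair, Clifford module}

\section*{Introduction}

A pseudo-Riemannian manifold $M$ of dimension $n\geq 3$ is {\em conformally flat} if, near each point, its metric is a function times a flat metric. Its curvature is then determined by the {\em Schouten operator}
\[
A=\frac1{n-2}\Big(\mathrm{Ric}-\frac{\mathrm{scal}}{2(n-1)}\,\mathrm{id}\Big),
\]
which is nilpotent, resp.\ semisimple, exactly when the Ricci operator is. For Riemannian metrics, Takagi (\cite{Ta75}, see also \cite{AK78}) proved that a {\em homogeneous} conformally flat manifold is locally a space form or a product of two space forms of opposite curvature, one of which may be a line. So $A$ has one eigenvalue, or two opposite ones.

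For indefinite metrics, $A$ may have non-real eigenvalues and Jordan blocks. The problem of extending Takagi's theorem was taken up by Honda and Tsukada. They showed that it remains true if $A$ is diagonalizable over $\R$, solved the problem in dimension three, and treated a large part of the Lorentzian case (\cite{HT07}, \cite{HT13}). Calvaruso and Zaeim dealt with dimension four (\cite{CZ14}). These works go through the Jordan types one at a time. To our knowledge, for $n\geq5$ and index at least two not even the shape of the spectrum was known. We prove three results on locally homogeneous conformally flat manifolds, the first two in all dimensions and signatures:
\begin{enumerate}
\item
A {\em spectral theorem} (Theorem \ref{Spectrum}): there are integers $k\geq1$, $m_1,m_2\geq0$ and $c\in\C$ with
\begin{equation}\label{CharPol}
\det(t-A)=(t^k-c)^{m_1}(t^k+c)^{m_2}.
\end{equation}
\item
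A {\em local classification in the compact case} (Theorem \ref{Classification}): if $M$ is compact and $A$ is not nilpotent, then $M$ is locally isometric to a {\em standard space}, that is, to the orbit of a generic null vector in the isotropy representation of a symmetric pair of rank two. In particular, Takagi's conclusion holds for all compact $M$ with non-zero scalar curvature. The same is true for left-invariant metrics on unimodular Lie groups.
\item
A construction of {\em non-standard spaces} (Theorem \ref{Exotic}), with four eigenvalues whose multiplicities belong to no symmetric pair. The first one has dimension $16$ and multiplicities $(3,5)$, and both multiplicities can be arbitrarily large.
\end{enumerate}
The proof of the first item also applies to homogeneous hypersurfaces of pseudo-spheres. It shows that M\"unzner's theorem on the equal spacing of principal curvatures (\cite{Mu80}) holds for them, whatever the Jordan form of the shape operator (Corollary \ref{Hypersurfaces}).

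We realize $M$ as an orbit of codimension two in a quadratic vector space. For reductive groups, such orbits are well understood (\cite{HL71}, \cite{Ha88}, \cite{GG08}). Here the group need not be reductive, and the curvature spheres on which M\"unzner's argument rests may degenerate. We work instead with a generator $\varphi$ of the field of {\em rational} invariants of degree zero. Its pole along the light cone determines the spectrum. Its other poles are the only obstruction to $M$ being standard, and on a compact manifold the divergence theorem excludes them.

We do not obtain a list of all homogeneous conformally flat spaces. The nilpotent case is not classified here; it contains a space for every homogeneous centro-affine hypersurface (Example \ref{Nilpotent}). We also leave open whether the number of eigenvalues is always $1,2,3,4$ or $6$. We prove this in the cases of the second item, and whenever the index is at most three.

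\smallskip
Chapter 1 translates the problem into linear algebra, Chapter 2 determines the spectrum, Chapter 3 contains the classification, and Chapter 4 the new examples.

\smallskip
{\bf Notation.} Manifolds are connected, but need not be complete. The {\em index} of a metric is the smaller of the two numbers in its signature. We denote by $V$ a complex vector space of dimension $n+2\geq3$ with a non-degenerate symmetric bilinear form $\la\,,\ra$, by $Q(v)=\la v,v\ra$ its quadratic form, and by $\nabla$ and $\Delta$ its gradient and Laplacian. We write $|\xi|^2=\la\xi,\xi\ra$ for vectors and covectors. The {\em cone} is the irreducible hypersurface $Q=0$.

\section{The light cone and polar pairs}

\subsection{Conformally flat manifolds as hypersurfaces of the cone}\label{sec:Cone}

We recall a classical construction (\cite{Br23}). Let $M$ be conformally flat of signature $(r,n-r)$, $n\geq3$, with universal cover $\widetilde M$, and let $V_\R=\R^{r+1,n-r+1}$. There is an isometric immersion $x$ of $\widetilde M$ into the light cone of $V_\R$. If $y$ is the null normal field with $\la x,y\ra=1$, then
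\begin{equation}\label{dy}
dy=dx\circ A .
\end{equation}
Indeed, the Gauss equation of such an immersion says that the operator in (\ref{dy}) is the Schouten operator and that the Weyl tensor vanishes, and the Codazzi equation says that the Cotton tensor vanishes. For the same reason $x$ is unique up to $\OO(V_\R)$ on every connected open set. Conversely, a non-degenerate hypersurface of the light cone is conformally flat.

We call $M$ {\em locally homogeneous} if local Killing fields span every tangent space. By uniqueness of $x$, each local Killing field comes from an element of $\so(V_\R)$. The immersed hypersurface is thus locally an orbit, hence analytic, and so local Killing fields extend to $\widetilde M$. They form a subalgebra of $\so(V_\R)$. Deck transformations act by elements of $\OO(V_\R)$ normalizing this subalgebra.

\subsection{Polar pairs and their focal polynomial}

\begin{dfn}
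A {\em polar pair} $(\h,N)$ consists of a complex Lie subalgebra $\h\subset\so(V)$ and a non-degenerate plane $N\subset V$ such that $\h v=N^\perp$ for some $v\in N$. Such vectors $v$ are called {\em regular}. We put $T:=N^\perp$.
\end{dfn}

\nin We do not assume that $\h$ is reductive, or even algebraic.

\begin{lemma}\label{Basic}
Let $v$ be regular, with annihilator $\h_0\subset\h$. Then $\h N\subset T$ and $\h_0N=0$. Moreover, $\la Xw,Zv\ra=\la Zw,Xv\ra$ for all $X,Z\in\h$ and $w\in N$.
\end{lemma}

\Pf
For $X\in\h$, the alternating form $\la X\cdot,\cdot\ra$ on the plane $N$ has $v$ in its kernel, so it is zero. Thus $\h N\subset T$, and
$\la Xw,Zv\ra-\la Zw,Xv\ra=-\la w,[X,Z]v\ra=0$.
If $Xv=0$, this shows that $Xw\in T$ is orthogonal to $T$, hence zero.
\EPf

\begin{dfn}
The {\em focal polynomial} of $(\h,N)$ is the form of degree $n$ on $N$ defined, up to a non-zero factor, by
$\delta(w):=\det(\h/\h_0\to T,\ X\mapsto Xw)$.
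\end{dfn}

\nin A {\em null basis} of $N$ is a pair of null vectors $x,y$ with $\la x,y\ra=1$. We write $w=ax+by$, so that $Q(w)=2ab$. If $x$ is regular, then by the lemma $A(Xx):=Xy$ defines a self-adjoint operator on $T$, and
\begin{equation}\label{deltaA}
\delta(a,b)=\det(a+bA).
\end{equation}

Let $M$ be locally homogeneous and conformally flat. Choose a point of $\widetilde M$ and a transitive Lie algebra of Killing fields, and let $\h$ be its complexification. With $N=\C x+\C y$ we get a polar pair for which $x$ is regular, and by (\ref{dy}) the operator $A$ just defined is the Schouten operator.

Let $\m$ be a complement of $\h_0$ in $\h$. Near $(0,v)$, with $v$ regular, the map $\m\times N\to V$, $(X,w)\mapsto e^Xw$ is biholomorphic. We extend the coordinates $a,b$ of $N$ to a neighborhood of $v$ in $V$ by $a(e^Xw):=a(w)$, $b(e^Xw):=b(w)$.

\begin{lemma}\label{Radial}
The functions $a,b$ are $\h$-invariant, and $\nabla a=e^Xy$, $\nabla b=e^Xx$ at the point $e^Xw$. For every function $\psi=\psi(a,b)$,
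\begin{equation}\label{RadialEqn}
|\nabla\psi|^2=2\psi_a\psi_b,\qquad
\Delta\psi=2\psi_{ab}+\psi_a\,\partial_b\log\delta+\psi_b\,\partial_a\log\delta .
\end{equation}
\end{lemma}

\Pf
The tangent space at $e^Xw$ of the level set of $(a,b)$ lies in $\h e^Xw=e^XT$, and both spaces have dimension $n$. This gives the invariance and the gradients. The derivative of $\nabla a$ at $w$ vanishes on $N$ and sends $Xw$ to $Xy$. Its trace is $\Delta a=\partial_b\log\delta$. Likewise $\Delta b=\partial_a\log\delta$, and (\ref{RadialEqn}) follows by the chain rule.
\EPf

\subsection{Two families of examples}

\begin{dfn}
Let $\g=\h_\R\oplus\q$ be a real reductive symmetric pair of rank two, with an invariant non-degenerate symmetric bilinear form on $\q$. A {\em standard space} is the orbit, under the connected isotropy group, of a regular semisimple null vector $x\in\q$.
\end{dfn}

\nin Here the rank is the dimension of a Cartan subspace. If the form is indefinite, a generic null vector will do. The orbits of non-null vectors are the hypersurfaces studied by Hahn (\cite{Ha88}). The plane $N$ is the complex Cartan subspace containing $x$, and $A$ acts by $\alpha(y)/\alpha(x)$ on the part of $T$ belonging to a restricted root $\alpha$. So $A$ is semisimple and invertible, and its eigenvalues correspond to the lines spanned by restricted roots.

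\begin{ex}\label{Nilpotent}
{\rm (Cf.\ \cite{HT04}.) Let $\mathfrak l\subset\gL(W)$ be a subalgebra and $x\in W$ a vector such that $\mathfrak l x$ is a hyperplane not containing $x$. Let $\h=\mathfrak l\ltimes\Lambda^2W^*$ act on $V=W\oplus W^*$. Then $\h x=\mathfrak lx\oplus(x^\perp\cap W^*)$ is non-degenerate of codimension two, and $y\in W^*$. The operator $A$ maps $T$ into $T\cap W^*$ and vanishes there. Thus every homogeneous centro-affine hypersurface gives a homogeneous conformally flat space with $A^2=0$.}
\end{ex}

\section{The spectrum: rational invariants along the cone}

\begin{thm}\label{Focal}
Let $(\h,N)$ be a polar pair. For a suitable null basis of $N$, either
\[
\delta=a^n\qquad\mbox{or}\qquad \delta=(a^k-b^k)^{m_1}(a^k+b^k)^{m_2},
\]
with integers $k\geq1$ and $m_1,m_2\geq0$.
\end{thm}

\nin The proof occupies the next three sections.

\subsection{The algebraic hull}

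Let $H\subset\SO(V)$ be the smallest algebraic group whose Lie algebra $\hat\h$ contains $\h$. It is connected, and $[\hat\h,\hat\h]=[\h,\h]$ by a theorem of Chevalley (\cite{Bo91}, 7.9). The linear form
\[
\chi:\hat\h\to\C,\qquad \chi(Z):=\la Zx,y\ra
\]
vanishes on $\h$, hence on $[\hat\h,\hat\h]$, and so it is $H$-invariant. We distinguish the cases $\chi\neq0$ and $\chi=0$. In both we use the following formulas. If $\psi=u/Q^l$, with $u$ rational and homogeneous of degree $2l$, then $\nabla Q=2v$ and Euler's identity give
\begin{equation}\label{Pole}
Q|\nabla\psi|^2=-4l^2\psi^2+\frac{|\nabla u|^2}{Q^{2l-1}},\qquad
Q\Delta\psi=-(4l^2+2ln)\psi+\frac{\Delta u}{Q^{l-1}} .
\end{equation}

\subsection{The case $\chi\neq0$}

Let $w\in N$ be regular with $ab\neq0$, and let $\omega=da/a$ near $w$. By Lemma \ref{Radial} and the invariance of $\chi$,
\[
\omega_v(v)=1,\qquad \omega_v(Zv)=\chi(Z)\quad(Z\in\hat\h)
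\]
for all $v$ near $w$. Since $Zw\equiv\chi(Z)(ax-by)$ modulo $T$, we have $\hat\h w+\C w=V$. Therefore $\C^\times\times H$ has a dense orbit in $V$, and these linear equations extend $\omega$ to a rational $1$-form invariant under this group. It is closed, and $|\omega|^2=0$.

A closed rational $1$-form on $V$ is an exact form plus a linear combination of logarithmic derivatives of its irreducible polar factors. Thus
\[
\omega=\mu\frac{dQ}Q+\sum_ic_i\frac{df_i}{f_i}+d\psi,
\]
with homogeneous polynomials $f_i$ prime to $Q$ and a rational function $\psi$. The Euler derivative of $\psi$ is constant, and so $\psi$, being rational, is homogeneous of degree zero. If $\psi$ had a pole of order $l>0$ along the cone, then by (\ref{Pole}) $|d\psi|^2$ would have a pole of order $2l+1$ there. The other terms of $|\omega|^2$ have poles of order at most $l+1$, so this is impossible.

Hence $\omega=\mu\,dQ/Q+\omega_1$, where $\omega_1$ has no pole along the cone and $\omega_1(v)=1-2\mu$. Now
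\[
0=|\omega|^2=\frac{4\mu(1-\mu)}Q+|\omega_1|^2
\]
shows that $\mu=0$ or $\mu=1$. Since $db/b=dQ/Q-\omega$, we may exchange $x$ and $y$ if necessary and assume $\mu=0$. The function $Q\dv\omega$ is invariant under $\C^\times\times H$, hence constant, and it vanishes on the cone. By (\ref{RadialEqn}) it equals $2b\,\partial_b\log\delta$. So $\partial_b\delta=0$, that is, $\delta=a^n$.

\subsection{The case $\chi=0$}\label{sec:phi}

Now $\hat\h w=T$ for regular $w$. As $HN$ is dense in $V$, the generic $H$-orbits in the projective space of $V$ have codimension one. By Rosenlicht's theorem (\cite{PV94}, \S2.3), the field of $H$-invariant rational functions of degree zero has transcendence degree one. By L\"uroth's theorem it is of the form $\C(\varphi)$, and $\varphi$ is unique up to a M\"obius transformation. An invariant rational function is defined at a generic point of $N$ and is determined by its restriction to $N$. We put
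\[
z:=a/b,\qquad D:=z\,\frac d{dz},\qquad \varphi|_N=P(z),\qquad \delta_0(z):=\delta(z,1).
\]

\begin{lemma}\label{Polynomial}
An element of $\C(\varphi)$ which is defined wherever $\varphi$ is defined is a polynomial in $\varphi$.
\end{lemma}

\Pf
Write $\varphi=f_1/f_2$ with coprime forms of the same positive degree. For $c\in\C$, an irreducible factor of $f_1-cf_2$ does not divide $f_2$. At a generic point of its zero set, $\varphi$ is defined and equal to $c$. If a rational function $R$ has a pole at $c$, then $R(\varphi)$ is not defined at that point.
\EPf

The functions $Q|\nabla\varphi|^2$ and $Q\Delta\varphi$ are invariant of degree zero. By the lemma they are polynomials $R(\varphi)$ and $L(\varphi)$, and (\ref{RadialEqn}) gives
\begin{equation}\label{RL}
R(P)=-4(DP)^2,\qquad L(P)=-4D^2P+2\,DP\,\Big(n-2\frac{D\delta_0}{\delta_0}\Big).
\end{equation}
In particular $R\neq0$. If $\varphi$ has no pole along the cone, then $R(\varphi)$ vanishes on the cone, and so $\varphi$ is constant there. After a M\"obius transformation we may therefore assume that {\em $\varphi$ has a pole along the cone}, of order $k\geq1$ say. Comparing leading terms along the cone in (\ref{Pole}), we find
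\[
R(t)=-4k^2t^2+(\mbox{terms of degree}\leq1),\qquad L(t)=-(4k^2+2kn)t+\mathrm{const}.
\]
Differentiating the first equation of (\ref{RL}) now gives $D^2P=k^2P+\mathrm{const}$. So $P$ is a linear combination of $z^k$, $1$ and $z^{-k}$. After a change of null basis and an affine change of $\varphi$,
\begin{equation}\label{P}
P=z^k+\varepsilon z^{-k},\qquad\varepsilon\in\{0,1\}.
\end{equation}
The second equation of (\ref{RL}) becomes
\[
\frac{D\delta_0}{\delta_0}=\frac{nz^{2k}+cz^k}{z^{2k}-\varepsilon}
\]
for some $c\in\C$. If $\varepsilon=0$, then $c=0$ because the left side is finite at $z=0$, and so $\delta=a^n$. If $\varepsilon=1$, the right side is
\[
m_1\frac{kz^k}{z^k-1}+m_2\frac{kz^k}{z^k+1},\qquad\mbox{where}\quad m_1=\frac{n+c}{2k},\quad m_2=\frac{n-c}{2k}.
\]
Thus $\delta_0$ is a multiple of $(z^k-1)^{m_1}(z^k+1)^{m_2}$, and $m_1,m_2$ are non-negative integers since $\delta_0$ is a polynomial. This proves Theorem \ref{Focal}.
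\EPf

\subsection{Geometric consequences}

\begin{thm}\label{Spectrum}
Let $M$ be a locally homogeneous conformally flat pseudo-Riemannian manifold of dimension $n\geq3$. Then the characteristic polynomial of $A$ has the form (\ref{CharPol}). Thus either $A$ is nilpotent, or its distinct eigenvalues are
\[
\lambda e^{2\pi i j/g},\qquad j\in\mathbb Z/g\mathbb Z,
\]
for some $\lambda\neq0$ and $g\geq1$, and the eigenvalues with indices $j$ and $j+2$ have the same algebraic multiplicity.
\end{thm}

\Pf
Combine Theorem \ref{Focal} with (\ref{deltaA}). Two null bases differ by a rescaling and possibly an exchange, and $\delta=b^n$ is excluded because $x$ is regular. For $c\neq0$ we have $g=2k$ if $m_1m_2\neq0$, and $g=k$ otherwise.
\EPf

\nin In particular, if all eigenvalues are real, or if the scalar curvature is not zero, then $A$ has a single eigenvalue or two opposite ones.

\begin{cor}\label{Hypersurfaces}
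Consider a non-degenerate hypersurface of a real pseudo-sphere $Q=1$, of any signature, which is an orbit of a Lie group of isometries of the pseudo-sphere. Take its shape operator with respect to a real or imaginary normal $\nu$ with $Q(\nu)=1$. Either this operator has a single eigenvalue, equal to $i$ or $-i$, or its distinct eigenvalues are $\cot(\theta+j\pi/g)$, $j\in\mathbb Z/g\mathbb Z$, for some $\theta\in\C$, with algebraic multiplicities invariant under $j\mapsto j+2$.
\end{cor}

\Pf
Let $v$ be a point of the hypersurface. The complexified Lie algebra of the group and the plane $\C v+\C\nu$ form a polar pair. The characteristic polynomial of the shape operator is proportional to $\delta(tv+\nu)$, and $a/b$ is proportional to $e^{\pm2i\theta}$ at $t=\cot\theta$. Apply Theorem \ref{Focal}.
\EPf

\section{Classification}

In the first two sections of this chapter, $(\h,N)$ is a polar pair whose focal polynomial is of the second kind in Theorem \ref{Focal}. We keep the notation of Section \ref{sec:phi}. Then $\varepsilon=1$, and both $x$ and $y$ are regular. In lowest terms,
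\[
\varphi=\frac{f_1}{Q^kf},
\]
with $f$ prime to $Q$. We call $f$ the {\em extra denominator}. It is determined up to a scalar, so it is a semi-invariant of $H$. The sets $\C^\times Hx$ and $\C^\times Hy$ are dense in the cone, whence
\begin{equation}\label{fxy}
f(x)\neq0,\qquad f(y)\neq0.
\end{equation}

\subsection{Removing the extra denominator}

\begin{lemma}\label{Slice}
Let $v=ax+by$ with $ab\neq0$. If the kernel of $a+bA$ is non-degenerate, then $f(v)\neq0$. This applies if $A$ is semisimple, and also if $v$ is a simple zero of $\delta$.
\end{lemma}

\Pf
It suffices to show that $\varphi$ is holomorphic near $v$. Let $E=\ker(a+bA)$. If $E=0$, then $v$ is regular and $\varphi=P(a/b)$ near $v$. Assume $E\neq0$. Since $\h v=(a+bA)T=T\cap E^\perp$, the space $\Sigma:=(\h v)^\perp$ equals $N\oplus E$, and $V=\Sigma\oplus\h v$.

Let $w$ span $N\cap v^\perp$, and write the points of $\Sigma$ as $\alpha v+\zeta$ with $\zeta\in\C w\oplus E$. The number $z_0=a/b$ is a zero of $\delta_0$, so $z_0^{2k}=1$. The reflection of $N$ fixing $v$ acts by $z\mapsto z_0^2/z$, and by (\ref{P}) it preserves $P$. Hence $\varphi(\alpha v+\beta w)$ is even in $\beta$. So there is a rational function $\psi$, defined at $(1,0)$, such that
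\begin{equation}\label{SliceEqn}
\varphi(\alpha v+\zeta)=\psi(\alpha,Q(\zeta))
\end{equation}
on $N$. The annihilator $\h_v$ of $v$ preserves $\Sigma$ and both sides of (\ref{SliceEqn}). Moreover $\h_vw=\h_vx=E$, because $x$ is a combination of $v$ and $w$. Therefore the $\h_v$-orbits through generic points of $N$ fill an open subset of $\Sigma$, and (\ref{SliceEqn}) holds on $\Sigma$ as an identity of rational functions.

Finally, the map $\h\times\Sigma\to V$, $(X,v')\mapsto e^Xv'$ is a submersion at $(0,v)$. The pull-back of $\varphi$ is holomorphic there by (\ref{SliceEqn}), so $\varphi$ is holomorphic near $v$.

For the last assertion, note that the kernel of a self-adjoint operator is non-degenerate if and only if it meets the image trivially.
\EPf

Let $M_\C$ be the local orbit of $\h$ through $x$, with its induced holomorphic metric. The operator $A$ extends to an invariant field of endomorphisms of $M_\C$. Let $\xi$ be the gradient on $M_\C$ of $\log f$. It is an $\h$-invariant vector field.

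\begin{prop}\label{NoPoles}
The extra denominator is constant in each of the following cases:
\begin{description}
\item[(1)] $A$ is semisimple;
\item[(2)] $\dv(A^j\xi)=0$ on $M_\C$ for all $j\geq0$.
\end{description}
\end{prop}

\Pf
Suppose that $f$ has positive degree. Then its restriction $f_N$ to $N$ has a linear factor $\ell=\alpha a+\beta b$, of multiplicity $e>0$ say, and $\alpha\beta\neq0$ by (\ref{fxy}). In case (1) this contradicts Lemma \ref{Slice}.

Assume (2). The function $Q\Delta\log f$ is $H$-invariant of degree zero, and it is defined wherever $f\neq0$. By Lemma \ref{Polynomial} it is a polynomial in $\varphi$. It vanishes on the cone, where $\varphi$ has a pole. Hence
\begin{equation}\label{Harmonic}
\Delta\log f=0 .
\end{equation}
For $m=e^Xx\in M_\C$ put $y(m)=e^Xy$, and use $(m,a,b)\mapsto am+by(m)$ as local coordinates on $V$. In these coordinates the metric is
\[
2\,da\,db+\la(a+bA)\,\cdot\,,(a+bA)\,\cdot\,\ra_{M_\C},
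\]
and its volume form is $\delta(a,b)\,da\wedge db$ times that of $M_\C$, up to a constant. By semi-invariance, $\log f=\log f_N(a,b)+\tau(m)$, where $\tau$ has gradient $\xi$ on $M_\C$. Therefore
\[
\Delta\tau=\dv_{M_\C}\big((a+bA)^{-2}\xi\big).
\]
By Cayley--Hamilton, $(a+bA)^{-2}$ is a polynomial in $A$ whose coefficients depend only on $a$ and $b$. So $\Delta\tau=0$, and (\ref{Harmonic}) gives $\Delta\log f_N=0$.

Let $\mu\geq0$ be the multiplicity of $\ell$ in $\delta$. By (\ref{RadialEqn}),
\[
\Delta\log f_N=\frac{2\alpha\beta\,e\,(\mu-1)}{\ell^2}+(\mbox{terms with at most a simple pole along }\ell=0).
\]
Hence $\mu=1$. So $f$ vanishes at a simple zero of $\delta$, which again contradicts Lemma \ref{Slice}.
\EPf

\subsection{A reductive group with the same generic orbits}

Assume now that $f$ is constant. Then $F:=(Q/2)^k\varphi$ is a polynomial, with restriction $a^{2k}+b^{2k}$ to $N$. By (\ref{RadialEqn}) it satisfies the equations of Cartan and M\"unzner:
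\begin{equation}\label{CM}
|\nabla F|^2=8k^2(Q/2)^{2k-1},\qquad \Delta F=2k^2(m_2-m_1)(Q/2)^{k-1}.
\end{equation}
The group $H$ may still fail to be reductive. The following argument, a variant of Luna's slice technique (\cite{Lu73}), provides a larger group which is.

\begin{prop}\label{Reductive}
The stabilizer of $F$ in $G:=\SO(V)$ is reductive.
\end{prop}

\Pf
Let $\mathcal E$ be the space of forms of degree $2k$ on $V$. By Matsushima's theorem (\cite{PV94}, \S4.7), points with a closed orbit have a reductive stabilizer. So it suffices to show that $GF$ is closed in $\mathcal E$.

If $F'\in\mathcal E$ is $H$-invariant, then $F'/Q^k$ is a polynomial in $\varphi$ by Lemma \ref{Polynomial}. Its pole along the cone has order at most $k$. Hence
\begin{equation}\label{EH}
\mathcal E^H=\C F+\C Q^k .
\end{equation}
Let $\mathcal O=GF_0$ be the closed orbit in the closure of $GF$. Then $F_0$ satisfies (\ref{CM}), and it is not a multiple of $Q^k$. Indeed, for $c(Q/2)^k$ the first equation forces $c=\pm2$, and then the Laplacian is $\pm2k^2(2+m_1+m_2)(Q/2)^{k-1}$, contrary to the second.

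The stabilizer of $F_0$ is reductive, so it commutes with some projection of $\mathcal E$ whose kernel is $T_{F_0}\mathcal O$. This projection defines a $G$-invariant section of the conormal bundle of $\mathcal O$ tensored with $\mathcal E$. Such a section is an element of $(I/I^2\otimes\mathcal E)^G$, where $I$ is the ideal of $\mathcal O$, and it lifts to $(I\otimes\mathcal E)^G$ because $G$ is reductive. We obtain an equivariant polynomial map $\Phi:\mathcal E\to\mathcal E$ which vanishes on $\mathcal O$ and satisfies $\ker d\Phi_{F_0}=T_{F_0}\mathcal O$. Near $F_0$ its zero set is therefore exactly $\mathcal O$.

By (\ref{EH}), $\Phi(F)=cF+c'Q^k$ for some $c,c'\in\C$. By equivariance and continuity, $\Phi(F')=cF'+c'Q^k$ on the whole closure of $GF$. Taking $F'=F_0$ gives $c=c'=0$. So $\Phi$ vanishes on $GF$, which accumulates at $F_0$. Hence $GF=\mathcal O$.
\EPf

\subsection{The classification theorem}

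We use the following facts on an orthogonal representation $V$ of a connected complex reductive group $K$ with Lie algebra $\kk$; they are collected in \cite{GG08}, \S\S2--3. Generic orbits are closed. If $Kv$ is closed, then so are the orbits of all points of $c_v:=\{w\mid\kk w\subset\kk v\}$ (\cite{DK85}, Lemma 2.1). The representation is called {\em polar} if $\dim c_v=\dim V/\!/K$ for some such $v$. In a real form, a real vector has a closed real orbit if and only if its complex orbit is closed. Finally, by a theorem of Geatti and Gorodski (\cite{GG08}, Theorem 1), a polar orthogonal representation of a connected real reductive algebraic group has the same closed orbits as the isotropy representation of a pseudo-Riemannian symmetric space. That space is semisimple, apart from a flat factor corresponding to the fixed vectors.

\begin{thm}\label{Classification}
Let $M$ be a locally homogeneous conformally flat pseudo-Riemannian manifold of dimension $n\geq3$ whose Ricci operator is not nilpotent. Then $M$ is locally isometric to a standard space in each of the following cases:
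\begin{description}
\item[(1)] $M$ is compact;
\item[(2)] $M$ is a unimodular Lie group with a left-invariant metric;
\item[(3)] the Ricci operator is diagonalizable over $\C$.
\end{description}
\end{thm}

\Pf
Let $\h$ be the complexified algebra of all Killing fields of $\widetilde M$ in cases (1) and (3), and of the right-invariant fields in case (2). Since $A$ is not nilpotent, the focal polynomial is of the second kind. The rescaling of $x$ made in (\ref{P}) multiplies $A$ and the metric of $M_\C$ by constants, so it does not affect the hypotheses of Proposition \ref{NoPoles}. We first check these hypotheses. In case (3) there is nothing to do.

The function $f\circ x$ is semi-invariant under a transitive algebra, so by (\ref{fxy}) it has no zeros on $\widetilde M$. Thus the $A^j\xi$ are complex vector fields on all of $\widetilde M$. They are $\h$-invariant and hence have constant divergence. In case (2) they are left-invariant, and their divergence is zero by unimodularity.

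In case (1), let $\gamma\in\OO(V_\R)$ represent a deck transformation. It normalizes $\h$, hence $H$, and it preserves the cone. So $\varphi\circ\gamma$ is a generator of $\C(\varphi)$ with a pole along the cone, that is, an affine function of $\varphi$. It follows that $f\circ\gamma$ is a multiple of $f$. Therefore the fields $A^j\xi$ descend to $M$. Their divergence has integral zero over $M$ and is constant, so it vanishes.

In all three cases $f$ is constant. By Proposition \ref{Reductive}, the identity component $K$ of the stabilizer of $F$ is reductive. It contains $H$. It is defined over $\R$, because the stabilizer of $F$ is the pointwise stabilizer of the space (\ref{EH}). The gradients of $Q$ and $F$ span $N$ at a generic $v\in N$, whence $\kk v=T$ and $\kk N=T$. Such a $v$ has a closed orbit, and
\[
c_v=\{w\mid\la\kk w,N\ra=0\}=(\kk N)^\perp=N .
\]
Since generic orbits are closed of codimension two, the representation is polar and the orbit of $x$ is closed.

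By the theorem of Geatti and Gorodski, the orbit of $x$ under the identity component of $K(\R)$ is a closed orbit of the isotropy representation of a reductive symmetric pair. The two groups have the same generic orbits. So the pair has rank two and its isotropy group preserves $Q$. The orbit of $x$ is closed of codimension two, so $x$ is regular semisimple. This orbit is therefore a standard space, and it contains a neighborhood of our base point of $\widetilde M$ as an open subset.
\EPf

\subsection{The list of standard spaces}

The number $g$ of distinct eigenvalues of a standard space, and their multiplicities, are read off from the restricted root system (\cite{He78}, Chapter X).

\medskip
\nin{\bf I. Reducible root systems.} For $g=1$ we get the spaces of non-zero constant curvature. For $g=2$ with real eigenvalues we get products of two quadrics $Q_1=c$ and $Q_2=-c$, that is, Takagi's products. For $g=2$ with imaginary eigenvalues we get complex spheres, with the real part of a multiple of their holomorphic metric; their dimension is even and their scalar curvature is zero. All these spaces are symmetric.

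\medskip
\nin{\bf II. Irreducible root systems.} These spaces have zero scalar curvature. They come from the real forms with indefinite $\q$ of the following complex pairs, where $l\geq1$:

\medskip
\nin\begin{tabular}{llll}
$g$ & complex symmetric pair & multiplicities & $n$\\ \hline
3 & $(\sL_3,\so_3)$ & $1$ & $3$\\
3 & $(\sL_3\oplus\sL_3,\sL_3)$ & $2$ & $6$\\
3 & $(\sL_6,\sP_6)$ & $4$ & $12$\\
3 & $(\mathfrak e_6,\mathfrak f_4)$ & $8$ & $24$\\
4 & $(\so_{l+4},\so_2\oplus\so_{l+2})$ & $(1,l)$ & $2l+2$\\
4 & $(\sL_{l+3},\mathfrak s(\gL_2\oplus\gL_{l+1}))$ & $(2,2l-1)$ & $4l+2$\\
4 & $(\sP_{2l+6},\sP_4\oplus\sP_{2l+2})$ & $(4,4l-1)$ & $8l+6$\\
4 & $(\so_5\oplus\so_5,\so_5)$ & $(2,2)$ & $8$\\
4 & $(\so_{10},\gL_5)$ & $(4,5)$ & $18$\\
4 & $(\mathfrak e_6,\so_{10}\oplus\C)$ & $(6,9)$ & $30$\\
6 & $(\g_2,\so_4)$ & $1$ & $6$\\
6 & $(\g_2\oplus\g_2,\g_2)$ & $2$ & $12$
\end{tabular}

\medskip
\nin Each of the values $g=3,4,6$ occurs on a compact manifold. For the pairs $(\sL_3(\R),\so(2,1))$, $(\so(3,2),\so(1,1)\oplus\so(2,1))$ and $(\g_{2(2)},\so(2,2))$ the stabilizer of $x$ is discrete. We thus get left-invariant metrics on $\SO_0(2,1)$, $\R\times\SO_0(2,1)$ and $\SO_0(2,2)$, and these groups have cocompact lattices. We do not determine all standard spaces having compact forms.

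\begin{cor}
Let $M$ be compact, locally homogeneous and conformally flat, of dimension $n\geq3$ and any signature. Assume that its scalar curvature is not zero, or that $n\geq5$ is odd and its Ricci operator is not nilpotent. Then $M$ is locally a space form or a product of two space forms of opposite curvature, one of which may be a line.
\end{cor}

\Pf
Theorem \ref{Classification} applies, and either assumption excludes the other entries of the list.
\EPf

\begin{cor}
If a locally homogeneous conformally flat manifold has index at most three, then its Ricci operator has $1,2,3,4$ or $6$ distinct eigenvalues.
\end{cor}

\Pf
Suppose that $g=5$ or $g\geq7$. By Theorem \ref{Classification} (3), some eigenvalue is multiple. By Theorem \ref{Spectrum}, the number of non-real eigenvalues, counted with multiplicity, is then at least $2(g-1)\geq8$ if $g$ is odd, and at least $(g-2)+(g/2-2)\geq8$ if $g$ is even. But for a self-adjoint operator this number is at most twice the index.
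\EPf

\section{Non-standard spaces from Clifford modules}

The following construction is modelled on the description of quasi-symmetric Siegel domains over a Lorentz cone by Clifford modules (\cite{Sa80}, Chapter V).

\begin{thm}\label{Exotic}
Let $l\geq1$ and $d=2^{\lceil l/2\rceil}$. Assume that $j\geq d$, or that $(l,j)=(3,1)$. Then there is a homogeneous conformally flat manifold of neutral signature and dimension $2(l+jd+1)$ with
\[
\det(t-A)=(t^2-c)^{jd+1}(t^2+c)^{l},\qquad c\neq0 .
\]
For $l\geq3$, no standard space has these multiplicities.
\end{thm}

\Pf
{\em Step 1: the Lie algebra.} The split real quadratic space of dimension $2\lceil l/2\rceil+2$ has real half-spin modules $S^+,S^-$ of dimension $d$. Let $(U,B)$ be a non-degenerate subspace of it of dimension $l+2$. Clifford multiplication by $u\in U$ exchanges $S^+$ and $S^-$, and its square is $B(u,u)$. Put $W^\pm=\Hom(\R^j,S^\pm)$ and $W=U\oplus W^+$. The endomorphisms
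\[
(u,s)\mapsto(Xu+tu,\ Xs-sY+u\cdot\beta_0),\qquad X\in\so(U),\ t\in\R,\ Y\in\gL_j,\ \beta_0\in W^-,
\]
form a Lie algebra $(\co(U)\oplus\gL_j)\ltimes W^-$. It acts on $V_\R=W\oplus W^*$, preserving
\[
Q(u,s,u^*,s^*)=2\big(u^*(u)+s^*(s)\big).
\]
Here $n=\dim V_\R-2=2(l+jd+1)$. In Steps 2 to 4 all spaces are complexified, and $\h$ is the complexified Lie algebra.

\smallskip
{\em Step 2: the base.} Consider the action of $\co(U)$ on $V':=U\oplus U^*$, and identify $U^*$ with $U$ by $B$. Let $e_1,e_2\in U$ be null vectors with $B(e_1,e_2)=1$, let $U_0=\{e_1,e_2\}^\perp$, and let $N'$ be the plane of the vectors
\[
w=(\alpha_1e_1+\alpha_2e_2,\ \alpha_1e_2+\alpha_2e_1).
\]
Then $Q(w)=2(\alpha_1^2+\alpha_2^2)$, so that $a,b=\alpha_1\pm i\alpha_2$ are null coordinates. An element of $\so(U)$ with $e_i\mapsto\zeta_i\in U_0$ sends $w$ to $(\alpha_1\zeta_1+\alpha_2\zeta_2,\ \alpha_2\zeta_1+\alpha_1\zeta_2)$. An element of $\co(U)$ with $e_i\mapsto t_ie_i$ sends $w$ to $t_1\alpha_1(e_1,-e_2)+t_2\alpha_2(e_2,-e_1)$. Finally, $\so(U_0)$ annihilates $N'$. Hence $(\co(U),N')$ is a polar pair, with focal polynomial
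\[
\delta'=\alpha_1\alpha_2\,(\alpha_1^2-\alpha_2^2)^l .
\]
Note that $B(u,u)=2\alpha_1\alpha_2$ on $N'$.

\smallskip
{\em Step 3: the fibration.} On the open subset of $V$ where $B(u,u)\neq0$, define $\beta\in W^-$ and $p\in U^*$ by
\[
s=u\cdot\beta,\qquad p(u')=u^*(u')+s^*(u'\cdot\beta).
\]
Then $(u,p,\beta,s^*)$ are coordinates. Let $\pi$ be the projection to $(u,p)\in V'$. It preserves $Q$, commutes with $\co(U)$ and is invariant under $\gL_j$. The subalgebra $W^-$ translates $\beta$ and fixes $u,p,s^*$. Substitution shows that the metric of $V$ is
\[
2\,dp(du)+2\,\eta(d\beta),\qquad \eta:=ds^*\circ u-s^*\circ du,
\]
where $u$ and $du$ act by Clifford multiplication from $W^-$ to $W^+$. The volume form is $J(u)\,du\,dp\,d\beta\,ds^*$, where $J(u)=\det(u:W^-\to W^+)$. The polynomial $J$ has degree $jd$ and divides a power of the irreducible form $B(u,u)$. So $J^2$ is a multiple of $B(u,u)^{jd}$.

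Let $\psi$ be a function on an open subset of $V'$, and let $\dot u$ be the $U$-component of its gradient. By the formula for the metric, the gradient of $\psi\circ\pi$ projects to that of $\psi$ and is annihilated by $d\beta$ and $\eta$. In particular, pull-back by $\pi$ preserves scalar products of gradients. The $s^*$-component of this gradient is $s^*\circ\dot u\circ u^{-1}$. It is linear in $s^*$, with trace $\tr(\dot u\circ u^{-1})=d\log J(\dot u)$. The density $J$ contributes the same term to the divergence. Therefore
\begin{equation}\label{Lift}
\Delta(\psi\circ\pi)=\big(\Delta\psi+jd\,\la\nabla\psi,\nabla\log B(u,u)\ra\big)\circ\pi .
\end{equation}

{\em Step 4: the polar pair.} The algebra $\so(U_0)\oplus\gL_j$ has an open orbit in $(W^+)^*=\Hom(S^+,\C^j)$. For $j\geq d$ the injective maps form such an orbit. For $(l,j)=(3,1)$ the action is that of $\gL_2$ on $\C^2\oplus\C^2$.

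Choose $v\in V$ with $\beta=0$, with $s^*$ in this open orbit, and with $\pi(v)\in N'$ regular and not null. Then $\h v$ contains $\ker d\pi_v$ and projects onto the orthogonal complement of $N'$ in $V'$. So $N:=(\h v)^\perp$ is spanned by the gradients of $a\circ\pi$ and $b\circ\pi$. It is a non-degenerate plane containing $v$, and $(\h,N)$ is a polar pair.

The functions $a\circ\pi$ and $b\circ\pi$ are invariant and homogeneous of degree one, their gradients are null, and their product is $Q/2$. By the first formula of (\ref{RadialEqn}), they are the functions $a,b$ attached to some null basis of $N$. Applying (\ref{Lift}) to them and using the second formula, we get
$d\log\delta=d\log\delta'+jd\;d\log(\alpha_1\alpha_2)$. Up to non-zero factors,
\[
\delta=(\alpha_1\alpha_2)^{jd+1}(\alpha_1^2-\alpha_2^2)^l=(a^2-b^2)^{jd+1}(a^2+b^2)^l .
\]

{\em Step 5: the real orbit.} In particular $x\in N$ is regular, so $\C^\times Hx$ is Zariski open in the cone. The real light cone is Zariski dense in the complex one, and thus contains a point of this set. Since $H$ normalizes $\h$, the real orbit of that point is a non-degenerate hypersurface of the light cone with the same focal polynomial. It is homogeneous and conformally flat of neutral signature, and (\ref{deltaA}) gives its characteristic polynomial.

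For $l\geq3$, both multiplicities are at least $3$, and $jd+1\equiv1$ modulo $4$. The only such pairs in the table are $(4,5)$ and $(6,9)$. They would require $j=1$ with $l=4$ or $6$, which our assumption excludes.
\EPf

\begin{rmk}
{\rm By Theorem \ref{Classification}, for $l\geq3$ the Ricci operator of these spaces is neither nilpotent nor semisimple, and no compact manifold is locally isometric to one of them. The orbits of generic vectors with $Q=1$ are homogeneous hypersurfaces of pseudo-spheres, with four complex principal curvatures of multiplicities $(l,jd+1)$. For odd $l\geq3$ both numbers are odd and at least $3$. By Stolz's theorem (\cite{St99}), such multiplicities occur for no isoparametric hypersurface of a round sphere, homogeneous or not.}
\end{rmk}

\end{document}
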